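\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\liea}[1]{\mathfrak{#1}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}{Example}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Richardson elements from line diagrams]
{Richardson elements from line diagrams: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element $X$ of the nilradical $\liea{n}$ of a parabolic subalgebra
$\liea{p}$ is a Richardson element if $[X,\liea{p}]=\liea{n}$. Baur
obtained such elements from line diagrams for the so-called simple
parabolic subalgebras of the symplectic and orthogonal Lie algebras.

We prove her theorem directly from this definition, using the Leibniz
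rule on the symmetric or exterior square of the natural module. No
Jordan form and no centralizer is computed, and both families are
treated together. As applications we determine all simple line diagrams
that give Richardson elements, and we extend the argument to arbitrary
parabolic subalgebras.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a short proof of Baur's normal form for Richardson
elements of the classical Lie algebras.

Consider a parabolic subalgebra $\liea{p}=\liea{m}\oplus\liea{n}$ of a
complex semi-simple Lie algebra $\liea{g}$, with Levi factor $\liea{m}$
and nilradical $\liea{n}$. Richardson \cite{ri} showed that
$[X,\liea{p}]=\liea{n}$ for some $X\in\liea{n}$, and such an $X$ is
called a Richardson element. For $\liea{gl}_N$, Br\"ustle, Hille, Ringel
and R\"ohrle \cite{bhrr} read one off from a diagram of horizontal lines.
Baur found diagrams that do the same for the \emph{simple} parabolic
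subalgebras of $\liea{sp}_N$ and $\liea{so}_N$
\cite[Theorem 4.4]{ba}. Her proof finds the Jordan form of $X$ by an
induction with several cases, inserts it in the formula for the dimension
of the centralizer $\liea{g}^X$, and applies the criterion
$\dim\liea{g}^X=\dim\liea{m}$. It is written out for $\liea{sp}_N$.
Baur and Goodwin \cite{bg} then treated all parabolic subalgebras by
cutting the diagram into pieces with at most two rows. Their proof also
passes through Jordan forms, and is written out for $\liea{so}_N$.
Baur, Erdmann and Parker \cite{bep} model the orthogonal diagrams by
modules over a quasi-hereditary algebra.

We show instead that each basis vector of $\liea{n}$ lies in
$[X,\liea{p}]$. Such a vector is a product of two vertices of the
diagram. Modulo $[X,\liea{p}]$, and subject to one inequality, we may
move one factor a step to the left and the other a step to the right.
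We repeat this until the product is zero. The argument consists of
Lemmas~\ref{lm:two} and~\ref{lm:one} and the few lines that combine them,
and it quotes no result on nilpotent orbits.

The diagrams themselves are not new. They are Baur's, and their
description by layers, like the extra lines in
Section~\ref{se:branched}, follows the pattern of \cite{bg}.
Lemma~\ref{lm:two} is an elementary form of the vanishing of extensions
between modules with nested supports, known from \cite{bhrr} and used in
\cite{bep}. Our contribution is the direct verification, in particular
Lemma~\ref{lm:one}, which accounts for the parity conditions in Baur's
theorem.

We use the following notation. The algebra $\liea{g}$ acts on $V=\CC^N$
with basis $e_1,\dots,e_N$, and $E_{ij}$ is the matrix unit sending $e_j$
to $e_i$. The invariant form $\langle\ ,\,\rangle$ has matrix $J_N$ for
$\liea{so}_N$ and
$\left[\begin{smallmatrix}0&J_n\\-J_n&0\end{smallmatrix}\right]$ for
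$\liea{sp}_N$, $N=2n$, where $J_n$ is the skew diagonal matrix of ones.
Up to an automorphism, $\liea{p}$ is the algebra $\liea{p}(d)$ of block
upper triangular matrices in $\liea{g}$ for some sequence $d$ of block
lengths. For $\liea{sp}_N$ and $\liea{so}_N$ we write
\[
d=(d_1,\dots,d_r,d_{r+1},d_r,\dots,d_1),\qquad
\mu_j=|\{i\le r\mid d_i=j\}|.
\]
We allow $d_{r+1}=0$. This is type (a) of \cite{ba}, and $d_{r+1}>0$ is
type (b). Note that $d_{r+1}$ and $N$ have the same parity.

Section~\ref{se:line} recalls line diagrams, and Section~\ref{se:rich}
sets up the rule for moving factors. This already settles $\liea{sl}_N$
in Section~\ref{se:sl}. Baur's theorem is proved in
Section~\ref{se:BCD}. Section~\ref{se:branched}, which is not needed for
that proof, contains the converse and the case of arbitrary $\liea{p}$.
The appendix matches our definitions with those of \cite{ba}, whose
wording has to be interpreted in a few places.

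\section{Line diagrams}\label{se:line}

Regard $e_1,\dots,e_N$ as vertices, and place them from left to right in
columns whose lengths are the entries of $d$. Give the columns integer
\emph{degrees} that decrease from left to right. For $\liea{sp}_N$ and
$\liea{so}_N$ we take $r,r-1,\dots,-r$, so that the middle column, which
may be empty, has degree $0$. We write $|v|$ for the degree of the column
of a vertex $v$.

A \emph{simple line diagram} $L$ is a set of lines between vertices of
different columns in which no vertex has two neighbours on the same side.
Its connected components, isolated vertices included, are its
\emph{chains}. The set of degrees occurring in a chain $C$ is denoted by
$[C]$. We say that $X\in\liea{g}$ \emph{has diagram} $L$ if
$X=\sum x_{ij}E_{ij}$ with all $x_{ij}\ne0$, the sum running over the
lines $i$---$j$ of $L$, $i<j$. Then $X\in\liea{n}$. After rescaling the
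basis vectors along each chain we have
\[
Xv=v^+\quad\text{for every vertex }v,
\]
where $v^+$ is the left neighbour of $v$, or $0$ if there is none. We
always assume that this has been done.

For $\liea{sp}_N$ and $\liea{so}_N$, the form pairs the vertex $e_i$ only
with its \emph{counterpart} $e_i^*=e_{N+1-i}$, which has the opposite
degree. The diagram of an element of $\liea{g}$ is stable under $*$, and
for $\liea{so}_N$ it has no line $v$---$v^*$. We only consider diagrams
with these properties. Each of them is the diagram of the element
$X(L)\in\liea{g}$ given by Baur's signs: $x_{ij}=-1$ if $i>n$ (for
$\liea{sp}_{2n}$) or if $i+j>N+1$ (for $\liea{so}_N$), and $x_{ij}=1$
otherwise.

The counterpart of a chain $C$ is a chain $C^*$ with $[C^*]=-[C]$. We
call a vertex $v$ of $C$ \emph{unmatched} if $-|v|\notin[C]$.

\begin{ex}\label{ex:sp12}
Here is a diagram for $\liea{sp}_{12}$ and $d=(3,1,4,1,3)$.
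\[
{\small
\xymatrix@-6mm{
1\ar@{-}[r] & 4\ar@{-}[r] & 5\ar@{-}[rr] & & 10\\
2\ar@{-}[rr] & & 6 & & \\
 & & 7\ar@{-}[rr] & & 11\\
3\ar@{-}[rr] & & 8\ar@{-}[r] & 9\ar@{-}[r] & 12
}}
\]
Each of its four chains has one unmatched vertex, namely $4$, $2$, $11$
and $9$.
\end{ex}

\section{Richardson elements}\label{se:rich}

Let $\varepsilon=-1$ for $\liea{sp}_N$ and $\varepsilon=1$ for
$\liea{so}_N$. For $u,v\in V$ define $uv\in\liea{g}$ by
\[
(uv)(w)=\langle v,w\rangle u-\varepsilon\langle u,w\rangle v .
\]
This is the usual identification of $\liea{sp}_N$ with $S^2V$ and of
$\liea{so}_N$ with $\Lambda^2V$. We have $vu=-\varepsilon\,uv$, and
$[z,uv]=(zu)v+u(zv)$ for $z\in\liea{g}$. If $u$ and $v$ are vertices, the
map $uv$ raises degrees by $|u|+|v|$. Therefore
\begin{equation}\label{eq:pn}
\liea{p}=\operatorname{span}\{uv : |u|+|v|\ge0\},\qquad
\liea{n}=\operatorname{span}\{uv : |u|+|v|>0\}.
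\end{equation}
Let $X$ have a simple line diagram, and let $\equiv$ denote congruence
modulo the subspace $[X,\liea{p}]$ of $\liea{n}$. Since
$[X,uv]=u^+v+uv^+$, we obtain the rule
\begin{equation}\label{eq:rule}
uv^+\equiv-u^+v\qquad\text{whenever } |u|+|v|\ge0 .
\end{equation}
To prove that $X$ is a Richardson element we have to show that
$uv\equiv0$ for all vertices with $|u|+|v|>0$.

\begin{lm}\label{lm:two}
Let $C$ and $D$ be chains, possibly equal, and let $u\in C$, $v\in D$
with $|u|+|v|>0$. Suppose that $-c\in[D]$ for all $c\in[C]$ with
$c\ge|u|$. Then $uv\equiv0$.
\end{lm}

\begin{proof}
We use descending induction on $|u|$. The chain $D$ has a vertex of
degree $-|u|<|v|$. So $v$ has a right neighbour $w$, and $|w|\ge-|u|$.
By \eqref{eq:rule}, $uv\equiv-u^+w$. Either $u^+=0$, or $|u^+|+|w|>0$ and
$u^+w\equiv0$ by induction.
\end{proof}

\section{The special linear Lie algebra}\label{se:sl}

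In the \emph{horizontal} diagram for $d$, the $k$-th chain joins the
$k$-th vertices of all columns of length at least $k$.

\begin{thm}[{\cite{bhrr}, \cite[Theorem 3.2]{ba}}]
An element $X\in\liea{sl}_N$ with the horizontal diagram for $d$ is a
Richardson element for $\liea{p}(d)$.
\end{thm}

\begin{proof}
Scalars commute with $X$, so we may work in
$\liea{gl}_N=V\otimes V^\vee$. The action of $X$ on the dual basis of
$V^\vee$ has a chain $C^\vee$ with $[C^\vee]=-[C]$ for each chain $C$.
Now \eqref{eq:pn} and \eqref{eq:rule} hold for tensor products, and hence
so does Lemma~\ref{lm:two}, with either factor in the role of $u$. Any
two chains can be named so that $[C]\subseteq[D]$. The lemma then applies
to $C\otimes D^\vee$ and to $D\otimes C^\vee$.
\end{proof}

\section{The symplectic and orthogonal Lie algebras}\label{se:BCD}

From here on $\liea{g}$ is $\liea{sp}_N$ or $\liea{so}_N$. We first
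describe the parabolic subalgebras and the diagrams, then state the
theorem, and prove it after one more lemma.

\begin{defn}\label{de:simple}
The parabolic subalgebra $\liea{p}(d)$ is \emph{simple} in the following
cases.
\begin{enumerate}
\item $\liea{g}=\liea{sp}_N$, and $\mu_j\le1$ for all odd $j<d_{r+1}$.
\item $\liea{g}=\liea{so}_N$ with $N$ even, $\mu_j\le1$ for all odd
$j>d_{r+1}$, and no $d_i<d_{r+1}$ is odd.
\item $\liea{g}=\liea{so}_N$ with $N$ odd, $\mu_j\le1$ for all even
$j>d_{r+1}$, and among the $d_i<d_{r+1}$ each even one is smaller than
each odd one.
\end{enumerate}
\end{defn}

This is Baur's notion, except that it admits more subalgebras of type (b)
in $\liea{so}_N$; see the appendix.

\begin{defn}
A diagram is \emph{layered} if it is obtained by drawing layers of the
following two kinds until no vertex is free. A vertex is \emph{free} if
it is not in a previous layer.
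\begin{enumerate}
\item A \emph{single layer} is a chain $C=C^*$ that takes one free vertex
from every column which has one.
\item A \emph{double layer} is a pair of disjoint chains $C$, $C^*$. Each
takes one free vertex from every column which has at least two. If a
column has just one free vertex, it goes to $C$ if its degree is positive
and to $C^*$ if its degree is negative.
\end{enumerate}
A layer is \emph{admissible} if $C$ has no unmatched vertex, or if $C$
has exactly one and the number of vertices of $C$ is even for
$\liea{sp}_N$, odd for $\liea{so}_N$. An \emph{admissible diagram} is a
layered diagram all of whose layers are admissible.
\end{defn}

A double layer can be drawn unless the middle column has exactly one free
vertex. A chain $C=C^*$ has at its centre a vertex $v=v^*$ or a line
$v$---$v^*$. So a single layer can be drawn for $\liea{sp}_N$ exactly
when the middle column has no free vertex, and for $\liea{so}_N$ exactly
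when $N$ is odd and $e_{(N+1)/2}$ is free.

A column that still has a free vertex after a layer is drawn is met by
each chain of that layer. Hence
\begin{equation}\label{eq:nested}
[C]\subseteq[D]\qquad\text{if the layer of $C$ is drawn later than that
of $D$.}
\end{equation}

After $k$ chains have been drawn, a column of length $d_i$ has
$\max(d_i-k,0)$ free vertices. So in a double layer drawn at this stage,
$C$ has $\mu_{k+1}$ unmatched vertices, and $C$ meets the middle column
if and only if $k<d_{r+1}$. The layer is therefore admissible if and only
if
\begin{equation}\label{eq:adm}
\mu_{k+1}=0,\qquad\text{or}\qquad \mu_{k+1}=1\ \text{ and }\
\begin{cases}k<d_{r+1}&\text{for }\liea{sp}_N,\\
k\ge d_{r+1}&\text{for }\liea{so}_N.\end{cases}
\end{equation}

\begin{defn}\label{de:Ld}
In the three cases of Definition~\ref{de:simple}, a diagram $L(d)$ is
drawn as follows.
\begin{enumerate}
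\item Use double layers while $k<d_{r+1}$, and single layers afterwards.
\item Use double layers only.
\item Choose an even $k_0$ with $0\le k_0<d_{r+1}$ such that, among the
$d_i<d_{r+1}$, the even ones are at most $k_0$ and the odd ones exceed
$k_0$. Use a single layer at $k=k_0$, and double layers otherwise.
\end{enumerate}
\end{defn}

The double layers occur at even $k$, except for those after $k_0$ in case
(3), which occur at odd $k$. So Definition~\ref{de:simple} gives
\eqref{eq:adm} for each of them, and $L(d)$ is admissible.
Example~\ref{ex:sp12} shows $L(3,1,4,1,3)$. Baur's diagrams
$L_{even}(d)$ and $L_{odd}(d)$ are admissible in the same way (see the
appendix), so the next theorem contains \cite[Theorem 4.4]{ba}.

\begin{thm}\label{thm:main}
Every $X\in\liea{g}$ with an admissible diagram for $d$ is a Richardson
element for $\liea{p}(d)$. In particular, if $\liea{p}(d)$ is simple,
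then $X(L(d))$ is a Richardson element.
\end{thm}

Lemma~\ref{lm:two} will dispose of all products except those within one
chain of each double layer. There we move the two factors towards each
other.

Let $C$ be a chain with vertices $v_1,\dots,v_\ell$ of degrees
$c_1<\dots<c_\ell$. For $a>\ell$ put $v_a=0$ and $c_a=+\infty$. Then
$Xv_a=v_{a+1}$ for all $a\ge1$, and \eqref{eq:rule} remains true. Set
\[
y_j=v_jv_j\ \text{ for }\liea{sp}_N,\qquad
y_j=v_jv_{j+1}\ \text{ for }\liea{so}_N,
\]
and let $q$ be the least index with $c_q>0$ for $\liea{sp}_N$, with
$c_q\ge0$ for $\liea{so}_N$.

\begin{lm}\label{lm:one}
Suppose that $C$ has no unmatched vertex of negative degree. Let
$1\le a\le b$ with $c_a+c_b>0$, and put $j=\lfloor(a+b)/2\rfloor$.
\begin{enumerate}
\item If $a<b$, then $c_a+c_{b-1}\ge0$ and $v_av_b\equiv-v_{a+1}v_{b-1}$.
\item If $a+b$ is even for $\liea{sp}_N$, or odd for $\liea{so}_N$, then
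$j\ge q$ and $v_av_b\equiv\pm y_j$. Otherwise $v_av_b\equiv0$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The inequality is clear if $c_a\ge0$. If $c_a<0$, then $-c_a$ lies in
$[C]$ and is less than $c_b$, so it is at most $c_{b-1}$. Now apply
\eqref{eq:rule}.

(2) If $b\ge a+2$, then (1) gives $c_{a+1}+c_{b-1}>0$, so we can iterate.
For $a+b$ even we arrive at $\pm v_jv_j$ with $c_j>0$. For $a+b$ odd we
arrive at $\pm v_jv_{j+1}$ with $c_j+c_{j+1}>0$, and then $c_j\ge0$ by
(1). In $\liea{so}_N$ we have $v_jv_j=0$. In $\liea{sp}_N$, part (1)
gives $v_jv_{j+1}\equiv-v_{j+1}v_j=-v_jv_{j+1}$, so $v_jv_{j+1}\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u\in C$ and $v\in D$ be vertices with $|u|+|v|>0$. We show that
$uv\equiv0$. Since $vu=\pm uv$, we are free to interchange them.

\emph{Case 1: $C\ne D$.} Either $D=C^*$, or we may assume that $C$ is
drawn later than $D$. By \eqref{eq:nested}, $-[C]=[C^*]\subseteq[D]$ in
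both situations, and Lemma~\ref{lm:two} applies.

\emph{Case 2: $C=D$ has no unmatched vertex of positive degree.} We may
assume $|u|>0$, and Lemma~\ref{lm:two} applies again.

\emph{Case 3: $C=D$ has an unmatched vertex of positive degree.} By
admissibility it has no other unmatched vertex. So by Lemma~\ref{lm:one}
it suffices to show that $y_j\equiv0$ for $q\le j\le\ell$. The degrees of
the other $\ell-1$ vertices are symmetric about $0$. For $\liea{sp}_N$
the number $\ell$ is even, so $q=\ell/2+1$, and we put $a=2j-\ell-1$. For
$\liea{so}_N$ it is odd, so $q=(\ell+1)/2$, and we put $a=2j-\ell$. In
both cases $1\le a\le\ell$, and Lemma~\ref{lm:one} gives
$\pm y_j\equiv v_av_{\ell+1}=0$.
\end{proof}

\begin{re}
The only integer we have divided by is $2$. Thus
$[X,\liea{p}]=\liea{n}$ holds over every field of characteristic
different from $2$; compare \cite{bg}.
\end{re}

\section{Branched diagrams}\label{se:branched}

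We first show that Theorem~\ref{thm:main} accounts for all simple line
diagrams of Richardson elements. Then we add lines to reach the other
parabolic subalgebras.

\begin{thm}\label{thm:converse}
If a Richardson element $X$ for $\liea{p}(d)$ has a simple line diagram
$L$, then $L$ is admissible and $\liea{p}(d)$ is simple.
\end{thm}

\begin{proof}
Under the trace form, $\liea{g}^X$ is orthogonal to
$[X,\liea{p}]=\liea{n}$, so $\liea{g}^X\subseteq\liea{p}$. For chains $C$
and $D$ let $M$ be the span of the $uv$ with $u\in C$, $v\in D$. These
spaces are graded and stable under $\ad X$, and $\liea{g}$ is their
direct sum over unordered pairs. So $\ad X$ maps $M\cap\liea{p}$ onto
$M\cap\liea{n}$ with kernel $M^X=M\cap\liea{g}^X$, whence
$\dim(M\cap\liea{m})=\dim M^X$. Number the vertices of each chain from
the right. Then $\ad X$ raises the sum of the two indices of a product by
one. Hence $\dim M^X$ is at least the number of basis products with any
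given index sum. Let $C$ have $\ell$ vertices and $D$ at least $\ell$,
and take the sum $\ell+1$.

For $C\ne D$ we find that $[C]\cap[D^*]$ has at least $\ell$ elements, so
$[C]\subseteq[D^*]$. If also $C\ne D^*$, then likewise
$[C]\subseteq[D]$. For $C=D$ with $t$ unmatched vertices we find
\[
\lceil(\ell-t)/2\rceil\ge\lceil\ell/2\rceil\ \text{ for }\liea{sp}_N,
\qquad
\lfloor(\ell-t)/2\rfloor\ge\lfloor\ell/2\rfloor\ \text{ for }\liea{so}_N.
\]
So $t=0$, or $t=1$ with $\ell$ even for $\liea{sp}_N$ and odd for
$\liea{so}_N$. The sets $\{C,C^*\}$, ordered by decreasing $\ell$, are
thus the layers of an admissible diagram.

For $\liea{sp}_N$ there is a double layer at every even $k<d_{r+1}$. For
$\liea{so}_N$ all layers are double, except that for odd $N$ there is one
single layer, at an even $k_0<d_{r+1}$. Now \eqref{eq:adm} gives the
conditions of Definition~\ref{de:simple}.
\end{proof}

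\begin{ex}
For $\liea{so}_7$ and $d=(2,1,1,1,2)$, Theorem~\ref{thm:main} gives the
Richardson element $E_{13}+E_{34}-E_{45}-E_{57}$. This $d$ does not
satisfy \cite[Definition 2]{ba}. So the list in \cite[Theorem 5.1]{ba}
has to be enlarged as in Definition~\ref{de:simple}.
\end{ex}

Every $d$ has a layered diagram: begin with a single layer if $N$ is odd,
and continue with double layers. In a layer that is not admissible, let
$C$ be the chain whose unmatched vertices have positive degree, and write
$y_C$ for its element $y_q\in\liea{n}$. Adding $y_C$ amounts to adding a
line and its counterpart to the diagram, as is done in \cite{bg}.

\begin{thm}\label{thm:branched}
Let $d$ be arbitrary and let $X_0\in\liea{g}$ have a layered diagram for
$d$. Let $Y$ be the sum of the $y_C$ over the layers that are not
admissible. Then $X=X_0+Y$ is a Richardson element for $\liea{p}(d)$.
\end{thm}

\begin{proof}
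In each of these layers give weight $1$ to the vertices of $C$ and weight
$-1$ to those of $C^*$. Give weight $0$ to all other vertices. Products
then have weights between $-2$ and $2$. The map $\ad X_0$ preserves
weights, and $\ad Y$ raises them by $2$.

Products within one of these chains $C$ have weight $2$, so they commute
with $Y$. Hence Lemma~\ref{lm:one} holds for $C$ modulo $[X,\liea{p}]$.
For $s\ge0$ let $z$ act as $X_0^{2s}$ on $C$, as $-X_0^{2s}$ on $C^*$,
and as zero on the other vertices. Then $z\in\liea{p}$, and $z$ commutes
with $X_0$ and with $Y-y_C$. So $[z,X]=[z,y_q]$, which equals
\[
2v_qv_{q+2s}\ \text{ for }\liea{sp}_N,\qquad
v_qv_{q+2s+1}-v_{q+1}v_{q+2s}\ \text{ for }\liea{so}_N.
\]
By Lemma~\ref{lm:one} this is congruent to $\pm2y_{q+s}$. Thus
$y_j\in[X,\liea{p}]$ for all $j\ge q$, and by the same lemma
$[X,\liea{p}]$ contains every product within $C$ that lies in $\liea{n}$.

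By the proof of Theorem~\ref{thm:main}, any other product in $\liea{n}$
is $[X_0,x]$ for some $x\in\liea{p}$, which we may take of the same
weight as the product. It differs from $[X,x]$ by the element $[Y,x]$ of
$\liea{n}$, of higher weight. Descending induction on the weight finishes
the proof.
\end{proof}

\begin{ex}
For $\liea{sp}_6$ and $d=(1,1,2,1,1)$ take the chains $1$---$2$---$3$ and
$4$---$5$---$6$. Then $y_C$ is a multiple of $E_{25}$, the extra line of
\cite[Example 5]{ba}.
\end{ex}

\section*{Appendix}

We match \cite[Definitions 2--4]{ba} with Section~\ref{se:BCD}. Where
their wording leaves a choice or contains a slip, we follow the examples
and the partitions given in \cite{ba}. Nothing is lost by this: by
Theorem~\ref{thm:converse}, any reading under which the simple line
diagrams of \cite{ba} define Richardson elements is covered by
Theorem~\ref{thm:main}.

\smallskip
\noindent\emph{Simple parabolic subalgebras.}
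For $\liea{sp}_N$, and for type (a) of $\liea{so}_N$, the two definitions
agree. For type (b) of $\liea{so}_N$, Baur asks that the even entries
among $d_1,\dots,d_r$ precede the odd ones and be smaller than them, and
that those exceeding $d_{r+1}$ be distinct. If odd entries occur, her
construction presupposes that $d_{r+1}$ is odd too. (This is necessary:
for $(2,3,4,3,2)$ no simple line diagram works, by
Theorem~\ref{thm:converse}.) So either all entries are even and we are in
case (2) of Definition~\ref{de:simple}, or we are in case (3).

\smallskip
\noindent\emph{The diagram $L_{even}(d)$.}
For $\liea{sp}_N$ its chains are the rows, and these are single layers.
For $\liea{so}_N$ the halves of rows $2l-1$ and $2l$ are joined
crosswise, as drawn in \cite[Example 4]{ba}, and this gives double
layers. (Step (3)(ii) of the definition has to be read as referring to
rows. Applied to labels, it would join rows $2$ and $3$ for
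$d=(1,3,3,1)$.)

\smallskip
\noindent\emph{The diagram $L_{odd}(d)$.}
A chain through the top-most free vertices and its counterpart through
the lowest ones form a double layer. For $\liea{sp}_N$, once the middle
column is used up, the remaining chains are to have the lengths of the
remaining rows \cite[Lemma 4.7]{ba}. They form single layers, or double
layers without unmatched vertices, and both kinds are admissible. For
$\liea{so}_N$ with $N$ odd, the chain through the central vertices is the
single layer. It is drawn when the even columns are used up, or earlier
if the middle column is down to one free vertex. This is the choice
$k_0=\min(h,d_{r+1}-1)$ in Definition~\ref{de:Ld}, where $h$ is the
largest even $d_i$, or $0$ if there is none.

\smallskip
\noindent\emph{Signs.}
For $\liea{so}_N$ the sign of $E_{ij}$ changes at the skew diagonal
$i+j=N+1$. In \cite[Theorem 4.4]{ba} this threshold is printed as $N$.

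\end{document}
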